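\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A short proof of the Li--Zhan theorem on the number of paths in a nonhamiltonian graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Erd\H{o}s from 1980, Li and Zhan proved that for $n\ge 6$ and $1\le k\le n-1$, a complete graph with one pendant edge has more paths of length $k$ than any other nonhamiltonian graph of the same order $n$. We give a short proof of their theorem by induction on the order. The proof is self-contained, and its case $k=1$ is a proof of the theorem of Ore and Bondy.
\end{abstract}

{\bf Key words.} Hamilton path; nonhamiltonian graph; extremal graph; path rotation

{\bf Mathematics Subject Classification.} 05C30, 05C35, 05C38

\section{Introduction}

All graphs in this note are finite and simple. The {\it order} of a graph counts its vertices, and the {\it length} of a path counts its edges. A path and its reverse are regarded as the same path. We do not distinguish between isomorphic graphs.

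{\bf Notation 1.} The graph $K_{n-1}\cdot K_2$ consists of the complete graph $K_{n-1}$ and one further vertex, joined to exactly one vertex of $K_{n-1}$.

Ore [7] found how many edges a nonhamiltonian graph can have, and Bondy [1] identified the extremal graphs.

{\bf Theorem 1.} (Ore--Bondy) {\it A nonhamiltonian graph of order $n\ge 6$ has at most $\binom{n-1}{2}+1$ edges, with equality only for $K_{n-1}\cdot K_2$.}

In 1980 Erd\H{o}s raised the corresponding question for Hamilton paths (see [5]).

{\bf Problem 1.} {\it Which nonhamiltonian graphs of order $n$ have the most Hamilton paths?}

Li and Zhan [5] recently answered it with a theorem that covers paths of every length.

{\bf Notation 2.} For integers $0\le k\le n$, put ${\rm P}(n,k)=n!/(n-k)!$.

{\bf Theorem 2.} (Li--Zhan) {\it Suppose that $n\ge 6$ and $1\le k\le n-1$. A nonhamiltonian graph $G$ of order $n$ has at most
$$
{\rm P}(n-2,k-1)\left[\frac{(n-1)(n-1-k)}{2}+1\right]
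$$
paths of length $k$, with equality if and only if $G=K_{n-1}\cdot K_2$.}

Taking $k=1$ gives Theorem 1, and taking $k=n-1$ answers Problem 1.

{\bf Corollary 3.} {\it A nonhamiltonian graph $G$ of order $n\ge 6$ has at most $(n-2)!$ Hamilton paths, with equality if and only if $G=K_{n-1}\cdot K_2$.}

The hypothesis $n\ge 6$ is needed for uniqueness, since $K_{2,3}$ has $3!$ Hamilton paths.

The difficulty of Theorem 2 lies in Corollary 3. In [5], which contains the only earlier proof known to us, the graph is first enlarged to a maximally nonhamiltonian one. The first two moments of the number of non-edges on a Hamilton cycle of $K_n$ are then estimated with the help of the Bondy--Chv\'atal closure theorem [2], and the Cauchy--Schwarz inequality and Theorem 1 finish the argument.

Our proof uses none of these tools. If no vertex-deleted subgraph of $G$ is hamiltonian, then deleting an end of each Hamilton path gives the bound at once by induction. If some $G-v$ is hamiltonian, then $G$ has an independent set with as many vertices as $v$ has neighbors, and one double count gives the bound. We borrow three ideas. The construction of the independent set is standard and appears, for example, in Chv\'atal and Erd\H{o}s [3]. The rotation of a path is that of P\'osa [8]. The final passage from Hamilton paths to shorter paths is the averaging argument of Li and Zhan [5], which we prove again in a shorter form.

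Earlier, F\"uredi, Kostochka and Luo [4] showed that among nonhamiltonian graphs of order $n\ge 9t+3$, the graph $K_{n-1}\cdot K_2$ maximizes the number of copies of any given graph of order $t\ge 3$. Lin, Wang and You [6] have used Corollary 3 and the method of [5] to prove an analogue of Theorem 2 for cycles.

\section{Proof}

For a graph $G$, we write $V(G)$ for its vertex set, $N(v)$ for the set of neighbors of a vertex $v$, $p_k(G)$ for the number of paths of length $k$, and $h(G)$ for the number of Hamilton paths.

We begin with a fact about orderings. Suppose that $d$ out of $r$ distinct objects are marked. A {\it link} in a linear ordering of these objects is a pair of consecutive objects that are both marked. Let $t(r,d)$ be the number of orderings with at most one link.

{\bf Lemma 4.} {\it If $2\le d\le r$, then $\binom{d+1}{2}t(r,d)\le (r+1)!$. The inequality is strict when $r\ge 3$.}

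{\bf Proof.} Take $r+1$ objects, $d+1$ of them marked, and count the pairs consisting of an ordering with at most two links and one of its links. There are at most $2(r+1)!$ such pairs. On the other hand, the link can be chosen first, in $(d+1)d$ ways. Gluing its two objects into a single marked object removes exactly one link, so each choice lies in $t(r,d)$ pairs. This proves the inequality.

Equality requires every ordering to have exactly two links. If $d\ge 3$, putting all the marked objects together gives more than two. If $d=2$ and $r\ge 3$, an ordering that begins marked, unmarked, marked, marked has only one. \hfill$\Box$

The next lemma deals with the graphs to which the induction does not apply.

{\bf Lemma 5.} {\it Let $G$ be a nonhamiltonian graph of order $n$ with a vertex $v$ of degree $d\ge 2$ such that $G-v$ is hamiltonian. Then $h(G)\le (n-2)!$, and the inequality is strict when $n\ge 6$.}

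{\bf Proof.} Orient a Hamilton cycle of $G-v$, and let $x^+$ be the successor of $x$ on it. Mark the $d$ vertices $a^+$ with $a\in N(v)$. No neighbor of $v$ is marked, since otherwise $v$ could be inserted into the cycle. In particular, $d\le n-3$. No two marked vertices $a^+,b^+$ are adjacent, since otherwise replacing the edges $aa^+,bb^+$ by $av,vb,a^+b^+$ would give a Hamilton cycle of $G$.

Put $t=t(n-3,d)$, and fix distinct $a,b\in N(v)$. Below, $A$ and $B$ denote possibly empty sequences of vertices.

{\it At most $t$ Hamilton paths contain the subpath $avb$.} Write such a path as $A\,avb\,B$, and map it to the ordering $BA$ of the other $n-3$ vertices. This ordering contains all $d$ marked vertices. Its only possible link is where $B$ meets $A$, because all other consecutive vertices are adjacent. The map is injective: the ordering determines the cyclic sequence $avb\,BA$, and as $G$ is nonhamiltonian, the two ends of the path are the unique nonadjacent pair of consecutive vertices in this cyclic sequence.

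{\it At most $t$ Hamilton paths begin with $va$.} Indeed, the rotation
$$
va\,A\,b\,B\ \longmapsto\ \overleftarrow{A}\,avb\,B,
$$
where $\overleftarrow{A}$ is the reverse of $A$, maps them injectively to Hamilton paths containing $avb$.

In any Hamilton path, $v$ has either two neighbors or one. Hence, by Lemma 4 with $r=n-3$,
$$
h(G)\le \binom d2 t+dt=\binom{d+1}{2}t\le (n-2)!,
$$
and the last inequality is strict when $n\ge 6$. \hfill$\Box$

We can now settle the case of Hamilton paths.

{\bf Lemma 6.} {\it Every nonhamiltonian graph $G$ of order $n\ge 3$ satisfies $h(G)\le (n-2)!$. If $n\ge 6$ and equality holds, then $G=K_{n-1}\cdot K_2$.}

{\bf Proof.} We use induction on $n$. If $n=3$, then $G$ has at most two edges, so $h(G)\le 1$. Let $n\ge 4$.

If some vertex has degree at most $1$, then $G$ is a spanning subgraph of $K_{n-1}\cdot K_2$. That graph has $(n-2)!$ Hamilton paths and each of its edges lies on one of them, so both assertions follow. By Lemma 5, we may therefore assume that $G-v$ is nonhamiltonian for every vertex $v$.

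Deleting $v$ from a Hamilton path of $G$ that ends at $v$ leaves a Hamilton path of $G-v$. This map is injective, because $v$ cannot be adjacent to both ends of a Hamilton path of $G-v$. Since each path has two ends, the induction hypothesis gives
$$
2h(G)\le \sum_{v\in V(G)}h(G-v)\le n(n-3)!\le 2(n-2)!,
$$
where the last inequality is strict for $n\ge 5$. \hfill$\Box$

It remains to pass to paths of any length, for which we follow [5].

{\bf Proof of Theorem 2.} Let $C$ be one of the $(n-1)!/2$ Hamilton cycles of the complete graph on $V(G)$. It contains $n$ paths of length $k$, and each of its edges lies on $k$ of them. Some edge $e$ of $C$ is missing from $G$, so at most $n-k$ of these paths lie in $G$. If a second edge of $C$ is missing from $G$, then that edge lies on a subpath of $C-e$ of length $k$, and the bound drops to $n-k-1$. Otherwise $C-e$ is a Hamilton path of $G$, and this happens for at most $h(G)$ cycles $C$.

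Each path of length $k$ lies on exactly $(n-k-1)!$ cycles $C$. Summing over $C$ and applying Lemma 6, we get
\begin{align*}
(n-k-1)!\,p_k(G)&\le (n-k-1)\frac{(n-1)!}{2}+h(G)\\
&\le (n-2)!\left[\frac{(n-1)(n-1-k)}{2}+1\right].
\end{align*}
This is the required bound, since $(n-2)!/(n-k-1)!={\rm P}(n-2,k-1)$. Equality forces $h(G)=(n-2)!$, and hence $G=K_{n-1}\cdot K_2$ by Lemma 6.

Conversely, the nonhamiltonian graph $K_{n-1}\cdot K_2$ has ${\rm P}(n-2,k-1)$ paths of length $k$ through its pendant edge and ${\rm P}(n-2,k-1)(n-1)(n-1-k)/2$ inside $K_{n-1}$. It therefore attains the bound. \hfill$\Box$

\end{document}
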